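\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\title[Prescribed embedded eigenvalues]{On perturbed periodic Schr\"odinger operators with arbitrary embedded eigenvalues and optimal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Periodic Schr\"odinger operators, embedded eigenvalues, resonances, band edges, sharp constants, Pr\"ufer transformation.}
\thanks{{\em 2020 Mathematics Subject Classification.} Primary: 34L40. Secondary: 34L05, 47E05, 93B05}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
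\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We study the eigenvalues embedded in the essential spectrum of
\begin{align}
Hu=-u''+V_0u+Vu\nonumber
\end{align}
on the half-line, where $V_0$ is real and $1$-periodic. Every at most countable subset $S$ of the essential spectrum is exactly the set of embedded eigenvalues, with prescribed boundary conditions, for a smooth perturbation with $\abs{V(x)}\le h(x)/(1+x)$, where $h\to\infty$ is arbitrary. All resonances, band edges and closed gaps are allowed. We find the least possible value of $\limsup x\abs{V(x)}$ for every $S$ by a variational formula, and prove that it is attained. It is finite if and only if the largest group velocities of the resonance classes of $S$ are square summable. For $V_0=0$ this condition reads $\sum_{E\in S}E<\infty$, so the necessary condition of Kiselev, Last and Simon is also sufficient.
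\end{abstract}
\maketitle

\section{Introduction}

Let $V_0$ and $V$ be real and locally integrable, with $V_0$ of period $1$. We consider the equation
\begin{align}\label{eq}
Hu=(H_0+V)u=-u''+V_0u+Vu=Eu,\qquad x\ge0,
\end{align}
as a perturbation of
\begin{align}\label{eq0}
H_0u=-u''+V_0u=Eu.
\end{align}
The essential spectrum $\sigma$ of $H_0$ is a union of bands, and a perturbation which tends to zero does not change it. Put
\begin{align}
\cP(V)&=\{E\in\sigma:\ \eqref{eq}\text{ has a nontrivial solution in }L^2(0,\infty)\},\nonumber\\
a(V)&=\limsup_{x\to\infty}x\abs{V(x)}.\nonumber
\end{align}
Thus $\cP(V)$ collects the embedded eigenvalues of $H$ for all boundary conditions at zero. We ask which sets occur as $\cP(V)$, and how small $a(V)$ can be for a given set.

For $V_0=0$ these questions go back to the example of von Neumann and Wigner \cite{vNW}. Atkinson and Everitt \cite{AE} found the sharp bound $a(V)\ge\frac\pi2\sqrt E$ for one eigenvalue. Naboko \cite{Na} and Simon \cite{Si} obtained dense sets of eigenvalues with decay arbitrarily close to $1/x$. At the rate $1/x$ itself, Kiselev, Last and Simon \cite{KLS} proved that $\sum_{E\in\cP(V)}E\le a(V)^2/2$. Remling \cite{Re} showed that the power of $E$ in this sum cannot be lowered; see also \cite{KR}.

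A periodic background brings in resonances. Two energies are resonant if their quasimomenta are equal or add up to $\pi$, and an oscillation of $V$ tuned to one of them then acts on the other as well. Kiselev, Remling and Simon \cite{KRS} embedded eigenvalues with rationally independent quasimomenta. Liu and Ong \cite{LO}, using the piecewise construction of Jitomirskaya and Liu \cite{JL}, embedded any non-resonant set. They obtained $V=O(1/x)$ for finite sets and $\abs{V(x)}\le h(x)/(1+x)$ for countable ones, where $h\to\infty$ is arbitrary. The closest work to ours is that of Lyu and Yang \cite{LY}. They obtained the same bounds under their assumption \textbf{A1}, by which each resonance class in the set is a single energy, a pair from one band, or a family lying in high and widely separated bands. Endpoints of bands are excluded in these constructions. In the opposite direction, Liu \cite{Liu} extended the bound of \cite{KLS} to each band. For the discrete Laplacian, resonant pairs were treated by Liu and Lyu \cite{LL}, and the sharp constant for a single eigenvalue was found by Liu \cite{LiuD} and by Chu, Liu and Lyu \cite{CLL}.

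We answer both questions with no assumption on resonances. Theorem \ref{main1} realizes every at most countable $S\subset\sigma$ as $\cP(V)$, with the decay obtained in \cite{LO,LY}, and with the least possible value of $a(V)$. Theorem \ref{main2} says explicitly when this value is finite. Resonances turn out to be no obstruction: each resonance class enters the criterion only once, through its largest group velocity. The optimal constant is given in general by a variational formula, which we simplify under an arithmetic condition in Theorem \ref{main3}. We do not prescribe the eigenvalues in the gaps.

The proof treats $xV(x)$ as a control. In the time $\ln x$, the energies interior to $\sigma$ obey an averaged system on a product of copies of $SL(2,\R)$. We show that their Pr\"ufer angles can be reset independently in a bounded time, and we compute the best common rate of decay by convex duality. Band edges react on the much shorter length scale $\sqrt x$, and they can be handled on a set of arbitrarily small density.

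Several tools are borrowed. The Pr\"ufer variables are those of \cite{KRS}, and eigenvalues are added step by step as in \cite{JL,LO,LY}. The identity behind Lemma \ref{dual} is classical in inverse spectral theory \cite{PT}. It is related to the double commutation method \cite{GT}, which can also insert finitely many eigenvalues with a common boundary condition, though not with the optimal constant. Lemma \ref{control} is a standard result of control theory \cite{JS,Kr}. Our formula for the constant, and the smoothing argument in its proof, are modelled on the formula for Ma\~n\'e's critical value in \cite{CIPP}. A compensation between radial decay and angular drift, which our formula encodes, appears for one discrete eigenvalue in \cite{CLL}.

Section 2 contains estimates of the Floquet solutions and the main results. Section 3 introduces the Pr\"ufer variables and proves the lower bound for $a(V)$. Section 4 develops the averaged system. In Section 5 we estimate the optimal constant, and in Section 6 we construct the perturbations. The Appendix proves the controllability lemma.

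\section{Estimates of the Floquet solutions and main results}

We use the following facts from Floquet theory \cite{Ea}. Let $D(E)$ be the trace of the monodromy matrix of \eqref{eq0}. Then $\sigma=\{E:\abs{D(E)}\le2\}$. The quasimomentum $k=k(E)\in[0,\pi]$ is defined by $D=2\cos k$, and it maps each band bijectively onto $[0,\pi]$. Write $\sigma^\circ$ and $\partial\sigma$ for the interior and the boundary of $\sigma$ in $\R$. A point of $\sigma^\circ$ either has $k\in(0,\pi)$ or is a \emph{closed gap}, where two bands touch and the monodromy matrix is $\pm I$. At the points of $\partial\sigma$, which we call \emph{edges}, the monodromy matrix is a nontrivial Jordan block and $D'\ne0$. Put
\begin{align}
\kappa(E)=\min\{k(E),\pi-k(E)\}\in[0,\pi/2].\nonumber
\end{align}
The level sets of $\kappa$ are the \emph{resonance classes}.

The mean value of an almost periodic function $f$ is denoted by $\av f$. It is the limit of the averages of $f$ over long intervals, uniformly in their position. It vanishes if $f(x+1)=\zeta f(x)$ with $\zeta\neq1$.

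For $E\in\sigma^\circ$ fix a solution $\varphi_E=y_1+iy_2$ of \eqref{eq0}, with $y_1,y_2$ real, such that
\begin{align}\label{norm}
\varphi_E(x+1)=e^{\pm ik}\varphi_E(x),\qquad y_1y_2'-y_1'y_2=1,\qquad \av{\varphi_E^2}=0.
\end{align}
The last condition is automatic if $k\in(0,\pi)$. At a closed gap it is achieved by diagonalizing the positive quadratic form $\av{y^2}$ on the real solutions. Define
\begin{align}
v(E)=\frac{2}{\av{\abs{\varphi_E}^2}}\quad(E\in\sigma^\circ),\qquad v(E)=0\quad(E\in\partial\sigma).\nonumber
\end{align}
This is the group velocity:
\begin{align}\label{vel}
v(E)^2=\abs{\frac{dE}{dk}}^2=\frac{4-D(E)^2}{D'(E)^2},
\end{align}
with removable singularities at the closed gaps (see Remark \ref{remv}). In particular, $v$ is continuous, and $v(E)^2$ is comparable to $\dist(E,\partial\sigma)$ on bounded subsets of $\sigma$. By \eqref{norm}, $\av{y_1^2}=\av{y_2^2}=1/v(E)$ and $\av{y_1y_2}=0$.

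Let $\Phi_E$ be either $\varphi_E^2$ or its complex conjugate, chosen so that $\Phi_E(x+1)=e^{2i\kappa(E)}\Phi_E(x)$.

\begin{lemma}\label{floquet}
\begin{enumerate}[\rm(i)]
\item There is $C_0=C_0(V_0)$ such that $\|\varphi_E\|_\infty^2\le C_0/v(E)$ for all $E\in\sigma^\circ$.
\item For every $M$ there is $E_*=E_*(V_0,M)$ such that, if $E\in\sigma^\circ$, $E\ge E_*$ and $v(E)\le M$, then $E$ is not a closed gap and
\begin{align}\label{high}
\abs{\av{\Phi_Ee^{-2i\kappa(E)x}}}\ge\frac1{v(E)}.
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi=(v(E)/2)^{1/2}\varphi_E$. Then $\abs\phi$ is periodic, $\int_0^1\abs\phi^2=1$ and $\im(\bar\phi\phi')=v(E)/2$. On a bounded range of $E$, compactness gives a uniform bound for $\phi$. For large $E=\rho^2$, define $b_\pm$ by $\phi(0)=b_++b_-$ and $\phi'(0)=i\rho(b_+-b_-)$. The Volterra equation gives
\begin{align}
\phi(x)=b_+e^{i\rho x}+b_-e^{-i\rho x}+O\big((\abs{b_+}+\abs{b_-})/\rho\big),\qquad 0\le x\le1.\nonumber
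\end{align}
Hence $\abs{b_+}^2+\abs{b_-}^2=1+O(1/\rho)$, and (i) follows.

Evaluating $\im(\bar\phi\phi')$ at zero gives $\rho(\abs{b_+}^2-\abs{b_-}^2)=v(E)/2$. If $v(E)\le M$, it follows that $2\abs{b_+b_-}\to1$ uniformly as $\rho\to\infty$. With $\kappa=\kappa(E)$ and either sign,
\begin{align}
\abs{\int_0^1\phi^2e^{\pm2i\kappa x}dx}=2\abs{b_+b_-}\frac{\sin\kappa}{\kappa}+O(1/\rho)\ge\frac2\pi-o(1).\nonumber
\end{align}
This exceeds $1/2$ for large $\rho$. Since $\Phi_Ee^{-2i\kappa x}$ is periodic, we obtain \eqref{high}. At a closed gap the left side of \eqref{high} is zero by \eqref{norm}.
\end{proof}

We can now define the optimal constant. For $E\in\sigma^\circ$ and $\alpha\in\T=\R/\pi\Z$, let
\begin{align}
p_E(x,\alpha)&=\im\big(e^{-2i\alpha}\varphi_E(x)^2\big),\nonumber\\
q_E(x,\alpha)&=\big(\re (e^{-i\alpha}\varphi_E(x))\big)^2=\tfrac12\abs{\varphi_E(x)}^2+\tfrac12\re\big(e^{-2i\alpha}\varphi_E(x)^2\big).\nonumber
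\end{align}
For a finite set $F\subset\sigma^\circ$, weights $\lambda\in[0,\infty)^F$, and $(\alpha,\eta)\in\T^F\times\R^F$, put
\begin{align}
\cH_\lambda(\alpha,\eta)&=\Big\langle\Big|\sum_{E\in F}\big(\lambda_Ep_E(\cdot,\alpha_E)+\eta_Eq_E(\cdot,\alpha_E)\big)\Big|\Big\rangle,\nonumber\\
m_F(\lambda)&=\inf_{w\in C^1(\T^F)}\ \max_{\alpha\in\T^F}\cH_\lambda(\alpha,\nabla w(\alpha)).\nonumber
\end{align}
We shall see in \eqref{single} that $m_F(\lambda)>0$ for $\lambda\neq0$. For $S\subset\sigma$ define
\begin{align}\label{defC}
\cC(S)=\sup\left\{\frac{\sum_{E\in F}\lambda_E}{m_F(\lambda)}:\ F\subset S\cap\sigma^\circ\text{ finite},\ \lambda\ne0\right\}\in[0,\infty],
\end{align}
with $\cC(S)=0$ if $S\subset\partial\sigma$.

\begin{theorem}\label{main1}
Let $S\subset\sigma$.
\begin{enumerate}[\rm(i)]
\item If $S\subset\cP(V)$, then $a(V)\ge\cC(S)$.
\item Suppose that $S$ is at most countable. Let $\{\xi_E\}_{E\in S}\subset[0,\pi]$, and let $h>0$ be any function with $\lim_{x\to\infty}h(x)=\infty$. Then there is $V\in C^\infty[0,\infty)$, tending to zero at infinity, such that
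\begin{align}
\cP(V)=S,\qquad a(V)=\cC(S),\qquad \abs{V(x)}\le\frac{h(x)}{1+x}\quad(x>0),\nonumber
\end{align}
and for every $E\in S$ the solution of \eqref{eq} with $u(0)=\cos\xi_E$, $u'(0)=\sin\xi_E$ belongs to $L^2(0,\infty)$.
\end{enumerate}
\end{theorem}

Taking all $\xi_E$ equal gives one self-adjoint operator whose eigenvalues in $\sigma$ are exactly the points of $S$. To decide when $\cC(S)$ is finite, put
\begin{align}
v_S(\kappa)=\sup\{v(E):E\in S,\ \kappa(E)=\kappa\},\qquad \Sigma(S)=\Big(\sum_{\kappa\in\kappa(S)}v_S(\kappa)^2\Big)^{1/2}.\nonumber
\end{align}

\begin{theorem}\label{main2}
A set $S\subset\sigma$ equals $\cP(V)$ for some $V(x)=\frac{O(1)}{1+x}$ if and only if $\Sigma(S)<\infty$. More precisely, $\cC(S)\ge\Sigma(S)/C_0$ for all $S$, and $\cC(S)\le C(V_0,M)\Sigma(S)$ whenever $\Sigma(S)\le M<\infty$.
\end{theorem}

Every finite set has $\Sigma(S)<\infty$. Theorems \ref{main1} and \ref{main2} therefore contain both main theorems of \cite{LY}, with the assumption \textbf{A1} removed. They also show that any set of edges equals $\cP(V)$ for some $V=o(1/x)$.

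\begin{corollary}\label{cor}
A bounded set $S\subset\sigma$ equals $\cP(V)$ for some $V(x)=\frac{O(1)}{1+x}$ if and only if
\begin{align}
\sum_{E\in S}\dist(E,\partial\sigma)<\infty.\nonumber
\end{align}
For $V_0=0$, an arbitrary set $S\subset[0,\infty)$ has this property if and only if $\sum_{E\in S}E<\infty$.
\end{corollary}
\begin{proof}
A resonance class has at most two points in each band. So for bounded $S$ the quantity $\Sigma(S)^2$ is comparable to $\sum_{E\in S}v(E)^2$, and \eqref{vel} applies. For $V_0=0$ we have $v(E)=2\sqrt E$, and each of the conditions $\Sigma(S)<\infty$ and $\sum E<\infty$ forces $S$ to be bounded.
\end{proof}

The necessity in Corollary \ref{cor} is due to \cite{KLS} for $V_0=0$, and essentially to \cite{Liu} in general. Our last result concerns the role of $w$. Let $m_F^0(\lambda)=\max_\alpha\cH_\lambda(\alpha,0)$, and define $\cC^0(S)$ by \eqref{defC} with $m_F^0$ in place of $m_F$.

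\begin{theorem}\label{main3}
Suppose that $S\subset\sigma$ contains no closed gap. Then
\begin{align}
\cC^0(S)\le\cC(S)\le2\,\cC^0(S),\qquad \cC(S)^2\le6\sum_{E\in S}v(E)^2.\nonumber
\end{align}
If there is no finite relation $\sum n_Ek(E)\in\pi\Z$ with $E\in S\cap\sigma^\circ$, $n_E\in\Z$ and $\sum n_E$ odd, then $\cC(S)=\cC^0(S)$. In particular, if $k(E)/\pi$ is irrational, then
\begin{align}
\cC(\{E\})=\frac\pi4\,v(E).\nonumber
\end{align}
\end{theorem}

For $V_0=0$ the last value is the constant $\frac\pi2\sqrt E$ of \cite{AE}.

\section{Modified Pr\"ufer transformation}

Let $E\in\sigma^\circ$ and let $u$ be a nontrivial real solution of \eqref{eq}. Define $c(x)\in\R^2$ by $u=c_1y_1+c_2y_2$ and $u'=c_1y_1'+c_2y_2'$. Variation of constants gives
\begin{align}\label{cN}
c'=VN_Ec,\qquad N_E=\begin{pmatrix}-y_1y_2&-y_2^2\\ y_1^2&y_1y_2\end{pmatrix}.
\end{align}
The matrix $N_E$ is traceless and $\|N_E\|=\abs{\varphi_E}^2\le C_0/v(E)$. Write $c=R\,\mathbf e(\alpha)$, where $R>0$ and $\mathbf e(\alpha)=(\cos\alpha,\sin\alpha)^T$. Then $u=R\re(e^{-i\alpha}\varphi_E)$, and \eqref{cN} becomes
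\begin{align}\label{prufer}
(\ln R^2)'=-Vp_E(x,\alpha),\qquad \alpha'=Vq_E(x,\alpha).
\end{align}
We write $R_E,\alpha_E$ when several energies are present. Throughout, $J$ denotes the rotation by $\pi/2$.

\begin{remark}\label{remv}
Taking $V=-\varepsilon$ in \eqref{cN} shows that the monodromy matrix at $E+\varepsilon$ is conjugate to $O\big(I-\varepsilon\int_0^1N_E+O(\varepsilon^2)\big)$, where the first factor is a rotation by $\pm k$. The antisymmetric part of $\int_0^1N_E$ is $J/v(E)$. Taking traces gives $\abs{D'}=2\sin k/v$. At a closed gap the symmetric part vanishes, and $\operatorname{tr}Y=2-\det(Y-I)$ on $SL(2,\R)$ gives $\abs{D(E+\varepsilon)}=2-\varepsilon^2/v(E)^2+O(\varepsilon^3)$. This verifies \eqref{vel}.
\end{remark}

\begin{lemma}\label{decay}
If $a(V)<\infty$, $E\in\sigma^\circ$ and $u\in L^2(0,\infty)$, then $xR(x)^2\to0$.
\end{lemma}
\begin{proof}
Integer shifts act on $(y_1,y_2)$ by rotations. So for constant $c$, the integral $\int_n^{n+1}(c_1y_1+c_2y_2)^2$ is bounded below by a positive multiple of $\abs c^2$, uniformly in $n\in\Z$. By \eqref{cN}, $c(x)=c(n)+O(\abs{c(n)}/n)$ on $[n,n+1]$. Hence $R\in L^2$. As $\ln R$ varies by $O(1)$ on $[x,2x]$, we get $xR(x)^2\le C\int_x^{2x}R^2\to0$.
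\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}(i)}]
We may assume that $a(V)<a<\infty$. Fix $F$ and $\lambda$ as in \eqref{defC}, a function $w\in C^1(\T^F)$, and $\mu>\max_\alpha\cH_\lambda(\alpha,\nabla w(\alpha))$. Take a real $L^2$ solution at each $E\in F$, and put
\begin{align}
\mathcal L(x)=-\sum_{E\in F}\lambda_E\ln R_E(x)^2+w(\alpha(x)).\nonumber
\end{align}
By \eqref{prufer}, $\mathcal L'(x)=V(x)Q(x,\alpha(x))$, where
\begin{align}
Q(x,\alpha)=\sum_{E\in F}\big(\lambda_Ep_E(x,\alpha_E)+\partial_Ew(\alpha)q_E(x,\alpha_E)\big).\nonumber
\end{align}
The almost periodic functions $\abs{Q(\cdot,\alpha)}$ depend continuously on $\alpha$ in the supremum norm. Hence there are $\ell>0$ and $\mu'<\mu$ such that $\int_x^{x+\ell}\abs{Q(t,\alpha)}dt\le\mu'\ell$ for all $x$ and $\alpha$. On $[x,x+\ell]$ the angles change by $O(1/x)$. Therefore $\mathcal L(x+\ell)-\mathcal L(x)\le a\mu\ell/x$ for large $x$, and so $\mathcal L(x)\le a\mu\ln x+O(1)$.

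Lemma \ref{decay} gives $\mathcal L(x)\ge(\sum\lambda_E)\ln x-O(1)$. Thus $\sum\lambda_E\le a\mu$. Let $a\downarrow a(V)$ and take the infimum over $w$ and $\mu$.
\end{proof}

\section{Averaging and control of the Pr\"ufer variables}

Let $\cF$ be the algebra of real functions which are finite sums $\sum_\omega e^{i\omega x}g_\omega(x)$, with $\omega\in\R$ and $g_\omega$ continuous and $1$-periodic. It contains the products $y_iy_j$ and their derivatives. Put $\cF_a=\{f\in\cF:\|f\|_\infty\le a\}$. For $g\in\cF$ we have
\begin{align}\label{L1}
\sup_{f\in\cF_1}\av{fg}=\av{\abs g},
\end{align}
and it is enough to use odd polynomials in $g$. Indeed, one may approximate $t/\sqrt{t^2+\varepsilon}$ by odd polynomials on $[-\|g\|_\infty,\|g\|_\infty]$.

For $f\in\cF$ and $E\in\sigma^\circ$, let $A_E(f)=\av{fN_E}\in\mathfrak{sl}(2,\R)$. If $\av{f\varphi_E^2}=0$, then $A_E(f)$ is antisymmetric. For a given $f$ this holds unless $2k(E)\in\pm\omega+2\pi\Z$ for one of its frequencies $\omega$. So it fails for only finitely many $E$ in any bounded set.

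The next lemma lets us act on one energy without disturbing any other, resonant or not.

\begin{lemma}\label{dual}
For $E\in\sigma^\circ$ let $f_E^1=(y_1^2)'$ and $f_E^2=(y_1y_2)'$. Then
\begin{align}
A_E(f_E^1)=\frac1{2v(E)}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad A_E(f_E^2)=\frac1{2v(E)}\begin{pmatrix}0&1\\1&0\end{pmatrix},\nonumber
\end{align}
and $A_{E'}(f_E^1)=A_{E'}(f_E^2)=0$ for all $E'\in\sigma^\circ\setminus\{E\}$.
\end{lemma}
\begin{proof}
Let $u_1,u_2$ solve \eqref{eq0} at $E$, let $z_1,z_2$ solve it at $E'$, and put $W_i=u_iz_i'-u_i'z_i$. These functions and their derivatives are bounded, $W_i'=(E-E')u_iz_i$, and
\begin{align}
2(u_1u_2)'z_1z_2=(u_1u_2z_1z_2)'-u_2z_2W_1-u_1z_1W_2.\nonumber
\end{align}
If $E'\ne E$, the right side is the derivative of the bounded function $u_1u_2z_1z_2-W_1W_2/(E-E')$, so its mean is zero. If $E'=E$, the $W_i$ are constant and
\begin{align}
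2\av{(u_1u_2)'z_1z_2}=-W_1\av{u_2z_2}-W_2\av{u_1z_1}.\nonumber
\end{align}
Choose the four solutions among $y_1,y_2$ and use $\av{y_iy_j}=\delta_{ij}/v(E)$.
\end{proof}

\begin{lemma}\label{average}
Let $B,\tilde B$ be measurable matrix functions on $[0,T]$ with norms at most $M$. Let $Y'=BY$, $\tilde Y'=\tilde B\tilde Y$ and $Y(0)=\tilde Y(0)=I$. Then
\begin{align}
\|Y(T)-\tilde Y(T)\|\le C(M,T)\sup_{s\le T}\Big\|\int_0^s(B-\tilde B)\Big\|.\nonumber
\end{align}
\end{lemma}
\begin{proof}
Integrate by parts in $\tilde Y(T)^{-1}Y(T)-I=\int_0^T\tilde Y^{-1}(B-\tilde B)Y$. The factors $\tilde Y^{-1}$, $Y$ and their derivatives are bounded in terms of $M$ and $T$.
\end{proof}

A \emph{schedule of amplitude $a$} is a finite, possibly empty, sequence $\Pi=((f_1,t_1),\dots,(f_r,t_r))$ with $f_i\in\cF_a$ and $t_i\ge0$. Its duration and its matrices are
\begin{align}
T(\Pi)=\sum t_i,\qquad G_E(\Pi)=e^{t_rA_E(f_r)}\cdots e^{t_1A_E(f_1)}.\nonumber
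\end{align}
A family of schedules is \emph{bounded} if $r$ and $T(\Pi)$ are bounded on it and all the $f_i$ come from one finite set. For $X\ge1$ define a potential on $[X,e^{T(\Pi)}X]$ by
\begin{align}
V_{\Pi,X}(x)=\frac{f_i(x)}x\qquad\text{when}\quad t_1+\dots+t_{i-1}\le\ln\frac xX<t_1+\dots+t_i.\nonumber
\end{align}

\begin{lemma}\label{limit}
Fix $E\in\sigma^\circ$. The transfer matrix of \eqref{cN} across $[X,e^{T(\Pi)}X]$, with $V=V_{\Pi,X}$, tends to $G_E(\Pi)$ as $X\to\infty$, uniformly on bounded families of schedules.
\end{lemma}
\begin{proof}
Apply Lemma \ref{average} in the variable $s=\ln(x/X)$. The integral to be estimated is a sum of at most $r$ terms $\int_{x_1}^{x_2}(f_iN_E-A_E(f_i))\frac{dx}x$ with $X\le x_1\le x_2\le e^{T(\Pi)}X$. The expression in parentheses has mean zero, so its primitive is $o(x)$. Integration by parts shows that each term is $o(1)$.
\end{proof}

The following controllability statement is known \cite{JS,Kr}. A proof is included in the Appendix.

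\begin{lemma}\label{control}
Let $\mathcal A$ be a finite set which generates the Lie algebra of $\mathbb G=SL(2,\R)^n$. Let $\Gamma$ be the semigroup of products $e^{t_rA_r}\cdots e^{t_1A_1}$ with $A_i\in\mathcal A$ and $t_i\ge0$. Suppose that $e^{-tA}\in\overline\Gamma$ for all $A\in\mathcal A$ and all small $t>0$. Then the elements of any compact subset of $\mathbb G$ can be written as such products with $r$ and $\sum t_i$ uniformly bounded.
\end{lemma}

Let $F\subset\sigma^\circ$ be finite and let $a>0$. Apply Lemma \ref{control} to the matrices given by $\pm\varepsilon f_E^1$ and $\pm\varepsilon f_E^2$, $E\in F$, with $\varepsilon$ small, and pad the resulting schedules with $f=0$. We obtain a bounded family of schedules of amplitude $a$, all of the same duration $T_F>0$, in which $(G_E)_{E\in F}$ is an arbitrary tuple of rotations and $G_E=I$ for $E\notin F$. We call these schedules \emph{resets} of $F$.

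The next proposition is where the value $\cC(F)$ enters the construction.

\begin{proposition}\label{schedule}
Let $F\subset\sigma^\circ$ be finite, let $a>\cC(F)$, and let $K\subset\sigma^\circ\setminus F$ be compact. There is a bounded family of schedules of amplitude $a$ and common duration $T>0$ with the following property. For every $\alpha\in\T^F$ some member of the family satisfies
\begin{align}
\abs{G_E\,\mathbf e(\alpha_E)}^2\le\tfrac18e^{-T}\quad(E\in F),\qquad G_E\in SO(2)\quad(E\in K).\nonumber
\end{align}
\end{proposition}
\begin{proof}
If $F$ is empty, use $f=0$. Otherwise, for a schedule $\Pi$ of amplitude $a$, define the vector of gains $\gamma(\Pi,\alpha)\in\R^F$ by
\begin{align}
\gamma_E(\Pi,\alpha)=-\ln\abs{G_E(\Pi)\mathbf e(\alpha_E)}^2.\nonumber
\end{align}
Gains add under concatenation, provided that each schedule starts from the final angles of the previous one.

\emph{Step 1.} We claim that the convex hull of all vectors $\gamma(\Pi,\alpha)/(T(\Pi)+T_F)$ meets $(1,\infty)^F$. If not, separation gives $\lambda\in[0,\infty)^F$ with $\sum\lambda_E=1$ and
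\begin{align}
\lambda\cdot\gamma(\Pi,\alpha)\le T(\Pi)+T_F\qquad\text{for all }\Pi,\alpha.\nonumber
\end{align}
Fix $b>1$ and put
\begin{align}
w_0(\alpha)=\sup_\Pi\big(\lambda\cdot\gamma(\Pi,\alpha)-bT(\Pi)\big).\nonumber
\end{align}
The empty schedule gives the value $0$, so only schedules with $T(\Pi)\le T_F/(b-1)$ matter. Their matrices and inverses are uniformly bounded. Hence $w_0$ is Lipschitz on $\T^F$.

Let $f\in\cF_a$, and let $\alpha(t)$ be the angles reached from $\alpha$ by the one-step schedule $(f,t)$. Placing this step in front of an arbitrary schedule gives
\begin{align}
w_0(\alpha)\ge\lambda\cdot\gamma((f,t),\alpha)-bt+w_0(\alpha(t)).\nonumber
\end{align}
By the computation leading to \eqref{prufer}, the derivatives of $\gamma_E$ and $\alpha_E(t)$ at $t=0$ are $\av{fp_E(\cdot,\alpha_E)}$ and $\av{fq_E(\cdot,\alpha_E)}$. So at every point where $w_0$ is differentiable,
\begin{align}
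\Big\langle f\sum_{E\in F}\big(\lambda_Ep_E(\cdot,\alpha_E)+\partial_Ew_0(\alpha)q_E(\cdot,\alpha_E)\big)\Big\rangle\le b.\nonumber
\end{align}
By \eqref{L1}, $\cH_\lambda(\alpha,\nabla w_0(\alpha))\le b/a$ almost everywhere. The function $\cH_\lambda$ is convex in $\eta$, and Lipschitz in $\alpha$ for bounded $\eta$. By Jensen's inequality, a mollification $w_\varepsilon$ of $w_0$ at scale $\varepsilon$ satisfies $\cH_\lambda(\alpha,\nabla w_\varepsilon(\alpha))\le b/a+O(\varepsilon)$ everywhere. Letting $\varepsilon\downarrow0$ and then $b\downarrow1$, we get $m_F(\lambda)\le1/a$. This contradicts $a>\cC(F)$.

\emph{Step 2.} By Step 1 and rational approximation, there are finitely many pairs $(\Pi_i,\alpha^i)$, $1\le i\le l$, with repetitions allowed, and an $\varepsilon>0$ such that
\begin{align}
\sum_i\gamma_E(\Pi_i,\alpha^i)\ge\sum_i\big(T(\Pi_i)+T_F\big)+\varepsilon\qquad(E\in F).\nonumber
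\end{align}
Start from $\alpha^1$ and run $\Pi_1,\dots,\Pi_l$ in turn. After $\Pi_i$ insert a reset of $F$ which brings the angles to $\alpha^{i+1}$, where $\alpha^{l+1}=\alpha^1$. Resets have zero gain. The resulting schedule $\Pi$ returns the angles to $\alpha^1$, and its $n$-fold repetition $\Pi^n$ satisfies
\begin{align}
\gamma_E(\Pi^n,\alpha^1)\ge nT(\Pi)+n\varepsilon\qquad(E\in F).\nonumber
\end{align}

\emph{Step 3.} Let $K_0$ be the set of $E\in K$ such that $\av{f\varphi_E^2}\ne0$ for some $f$ occurring in $\Pi$. It is finite and independent of $n$. For $E\in K_0$ write $G_E(\Pi^n)=O_1\Delta O_2$, with $O_1,O_2\in SO(2)$ and $\Delta$ diagonal, and put $O_E=O_2^{-1}JO_1^{-1}$. Since $\Delta J\Delta=J$, the matrix $G_E(\Pi^n)O_EG_E(\Pi^n)$ is a rotation.

Given $\alpha$, concatenate the following four schedules: a reset of $F\cup K_0$ which brings $\alpha$ to $\alpha^1$; the schedule $\Pi^n$; a reset of $F\cup K_0$ which equals $I$ on $F$ and $O_E$ on $K_0$; and $\Pi^n$ again. The total matrix is a rotation for $E\in K_0$ by construction. For $E\in K\setminus K_0$ each of its factors is a rotation. The duration is $T=2nT(\Pi)+2T_{F\cup K_0}$, and each gain on $F$ is at least $2nT(\Pi)+2n\varepsilon$. This exceeds $T+\ln8$ once $n$ is fixed large enough.
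\end{proof}

\section{Resonant estimates for the optimal constant}

In this section $F\subset\sigma^\circ$ is finite and $\lambda\in[0,\infty)^F$. For $F'\subset F$ we write $m^0_{F'}(\lambda)$ for the value of $m^0_{F'}$ at the restriction of $\lambda$.

\begin{lemma}\label{balanced}
If $f\in\cF_1$ and $\av{f\abs{\varphi_E}^2}=0$ for all $E\in F$, then
\begin{align}\label{bal}
m_F(\lambda)\ge\sum_{E\in F}\lambda_E\abs{\av{f\varphi_E^2}}.
\end{align}
Consequently,
\begin{align}\label{single}
\lambda_E\le v(E)\|f_E^1\|_\infty\,m_F(\lambda)\qquad(E\in F),
\end{align}
and, for every $F'\subset F$ which contains no closed gap,
\begin{align}\label{half}
m_F(\lambda)\ge\tfrac12m^0_{F'}(\lambda).
\end{align}
\end{lemma}
\begin{proof}
Choose $\alpha_E$ so that $e^{-2i\alpha_E}\av{f\varphi_E^2}=i\abs{\av{f\varphi_E^2}}$. Then $\av{fq_E(\cdot,\alpha_E)}=0$ and $\av{fp_E(\cdot,\alpha_E)}=\abs{\av{f\varphi_E^2}}$. So $\cH_\lambda(\alpha,\eta)$ is at least the right side of \eqref{bal} for every $\eta$. This proves \eqref{bal}.

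By Lemma \ref{dual}, $f_E^1$ is orthogonal to every $\abs{\varphi_{E'}}^2$, and $\abs{\av{f_E^1\varphi_E^2}}=1/v(E)$. Applying \eqref{bal} to $f_E^1/\|f_E^1\|_\infty$ gives \eqref{single}.

For any $f\in\cF_1$, let $f_0=\lim_{n\to\infty}\frac1n\sum_{j<n}f(\cdot+j)$ be its periodic part. Then $(f-f_0)/2$ lies in $\cF_1$ and is orthogonal to all continuous $1$-periodic functions. Moreover, $\av{f_0\varphi_E^2}=0$ for $E\in F'$. By \eqref{bal}, for every $\alpha$,
\begin{align}
m_F(\lambda)\ge\frac12\sum_{E\in F'}\lambda_E\abs{\av{f\varphi_E^2}}\ge\frac12\Big\langle f\sum_{E\in F'}\lambda_Ep_E(\cdot,\alpha_E)\Big\rangle.\nonumber
\end{align}
Now \eqref{half} follows from \eqref{L1}.
\end{proof}

In particular, \eqref{single} shows that $\cC(F)<\infty$ for every finite $F$.

\begin{lemma}\label{khintchine}
Split $F$ into disjoint sets $F_l$, and let $\Psi_l=\sum_{E\in F_l}\lambda_E\zeta_E\Phi_E$ with $\abs{\zeta_E}=1$. Then
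\begin{align}
m_F^0(\lambda)\ge\frac1{\sqrt6}\Big(\sum_l\av{\abs{\Psi_l}}^2\Big)^{1/2}.\nonumber
\end{align}
\end{lemma}
\begin{proof}
Let $\theta_l$ be independent and uniformly distributed on $[0,2\pi]$, and put $\Xi(x)=\sum_l\im(e^{i\theta_l}\Psi_l(x))$. Each realization has the form $\sum\lambda_Ep_E(x,\alpha_E)$, so $m_F^0(\lambda)\ge\av{\mathbb E\abs\Xi}$. At each $x$ we have $\mathbb E\,\Xi^2=\frac12\sum\abs{\Psi_l}^2$ and $\mathbb E\,\Xi^4\le3(\mathbb E\,\Xi^2)^2$. H\"older's inequality gives $\mathbb E\abs\Xi\ge(\frac16\sum\abs{\Psi_l}^2)^{1/2}$. Take the mean in $x$ and use Minkowski's inequality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
The edges and each resonance class are countable sets, so $\Sigma(S)<\infty$ implies that $S$ is at most countable. In view of Theorem \ref{main1}, whose proof does not use the present theorem, it suffices to prove the two inequalities.

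Let $F\subset S\cap\sigma^\circ$ contain at most one point from each resonance class. For distinct $\kappa,\kappa'\in[0,\pi/2]$ we have $2\kappa\pm2\kappa'\notin2\pi\Z$. Hence the functions $p_E(\cdot,\alpha_E)$, $E\in F$, are orthogonal with respect to the mean. By the Cauchy--Schwarz inequality and Lemma \ref{floquet}(i),
\begin{align}
m_F(\lambda)\le m_F^0(\lambda)\le C_0\Big(\sum_{E\in F}\frac{\lambda_E^2}{v(E)^2}\Big)^{1/2}.\nonumber
\end{align}
Taking $\lambda_E=v(E)^2$ and the supremum over $F$ gives $\cC(S)\ge\Sigma(S)/C_0$.

Now let $\Sigma(S)\le M$, so that $v\le M$ on $S$, and take $E_*$ from Lemma \ref{floquet}(ii). Let $F\subset S\cap\sigma^\circ$ be any finite set. We split it into parts of three kinds:
\begin{enumerate}[(a)]
\item the set $F\cap[E_*,\infty)$;
\item for each band, the points below $E_*$ with $k\in(0,\pi/2]$, and those with $k\in(\pi/2,\pi)$;
\item single closed gaps below $E_*$.
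\end{enumerate}
The number of nonempty parts is bounded in terms of $V_0$ and $M$. So it suffices to prove, for each part $F'$, that
\begin{align}\label{part}
\sum_{E\in F'}\lambda_E\le C(V_0,M)\,\Sigma(S)\,m_F(\lambda).
\end{align}
In case (c) this follows from \eqref{single}, since there are finitely many closed gaps below $E_*$.

In cases (a) and (b), $F'$ contains no closed gap. Group its points by the value of $\kappa$, and let $\lambda(\kappa)$ be the total weight of a group. We claim that the $\zeta_E$ in Lemma \ref{khintchine} can be chosen so that
\begin{align}\label{class}
\av{\abs{\Psi_\kappa}}\ge\lambda(\kappa)/v_S(\kappa).
\end{align}
In case (b) each group is a single point, and $\av{\abs{\Psi_\kappa}}=2\lambda_E/v(E)$. In case (a) choose $\zeta_E$ so that $\zeta_E\av{\Phi_Ee^{-2i\kappa x}}>0$. Then \eqref{high} gives
\begin{align}
\av{\abs{\Psi_\kappa}}\ge\av{\Psi_\kappa e^{-2i\kappa x}}\ge\sum_{E\in F',\ \kappa(E)=\kappa}\frac{\lambda_E}{v(E)}\ge\frac{\lambda(\kappa)}{v_S(\kappa)}.\nonumber
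\end{align}
Thus one frequency serves all the high energies of a class at once. By the Cauchy--Schwarz inequality, \eqref{class}, Lemma \ref{khintchine} and \eqref{half},
\begin{align}
\sum_{E\in F'}\lambda_E\le\Sigma(S)\Big(\sum_\kappa\frac{\lambda(\kappa)^2}{v_S(\kappa)^2}\Big)^{1/2}\le2\sqrt6\,\Sigma(S)\,m_F(\lambda).\nonumber
\end{align}
This proves \eqref{part}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main3}}]
Taking $w=0$ and using \eqref{half}, we have $\frac12m_F^0\le m_F\le m_F^0$. Lemma \ref{khintchine} with one-point groups then gives $m_F(\lambda)^2\ge\frac16\sum\lambda_E^2/v(E)^2$. These estimates and the Cauchy--Schwarz inequality prove the first assertion.

Suppose that there is no relation of the stated kind, and let $g=\sum\lambda_Ep_E(\cdot,\alpha_E)$. An odd power of $g$ is a sum of monomials in the $\varphi_E^2$ and their conjugates. The unit shift multiplies each monomial by $e^{2i\sum n_Ek(E)}$ with $\sum n_E$ odd, and this factor is not $1$. Hence every odd polynomial $f\in\cF_1$ in $g$ satisfies the hypothesis of Lemma \ref{balanced}, and $m_F(\lambda)\ge\av{fg}$. By \eqref{L1}, $m_F(\lambda)\ge\av{\abs g}$ for every $\alpha$. Thus $m_F=m_F^0$.

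Finally, if $k(E)/\pi$ is irrational, equidistribution of the multiples of $2k(E)$ gives $\av{\abs{p_E(\cdot,\alpha)}}=\frac2\pi\av{\abs{\varphi_E}^2}=\frac4{\pi v(E)}$ for all $\alpha$.
\end{proof}

\section{Construction of the perturbations}

We first deal with the edges. For $E\in\partial\sigma$, equation \eqref{eq0} has real solutions $\psi$ and $\nu x\psi+\tilde\psi$ with Wronskian $1$. Here $\nu\ne0$, and $\psi,\tilde\psi$ are both periodic or both antiperiodic. For a nontrivial real solution $u$ of \eqref{eq}, define $d_1,d_2$ by
\begin{align}
u=d_1\psi+d_2\tilde\psi,\qquad u'=d_1\psi'+d_2(\tilde\psi'+\nu\psi).\nonumber
\end{align}
Variation of constants gives
\begin{align}\label{edgeeq}
d_1'=\nu d_2-V\tilde\psi u,\qquad d_2'=V\psi u.
\end{align}
At an edge we define $R_E(x)^2=d_1^2+\nu^2xd_2^2$. Then, for every $E\in\sigma$,
\begin{align}\label{uR}
u(x)^2+u'(x)^2\le C(E)R_E(x)^2\qquad(x\ge1).
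\end{align}

\begin{lemma}\label{edge}
Let $F\subset\partial\sigma$ be finite, and let $a,\delta>0$ and $\Lambda>1$. There are $X_0$ and $C$ with the following property. Let $X\ge X_0$, let $\tilde V$ be real and measurable with $\abs{\tilde V(x)}\le a/x$ on $[X,\Lambda X]$, and prescribe nonzero real initial data at $X$ for each $E\in F$. Then there is $V\in C_c^\infty(X,\Lambda X)$ such that $\abs{V(x)}\le a/x$, $\int_X^{\Lambda X}|V-\tilde V|\le\delta$, and
\begin{align}
R_E(\Lambda X)^2\le\frac{R_E(X)^2}{2\Lambda},\qquad\sup_{[X,\Lambda X]}R_E^2\le CR_E(X)^2\qquad(E\in F).\nonumber
\end{align}
\end{lemma}
\begin{proof}
It suffices to find a measurable $V$ with $\abs V\le a/x$ for which the other three inequalities are strict. Indeed, we can then cut off and mollify $xV(x)$, because solutions depend continuously on $V\in L^1$. In particular we may assume that $F$ is not empty.

Put $x=X+t\sqrt X$ and $Z=(d_1,\nu\sqrt X\,d_2)^T$. If $\abs V\le a/X$, then \eqref{edgeeq} becomes
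\begin{align}\label{Z}
\frac{dZ}{dt}=\left[\begin{pmatrix}0&1\\ \nu XV\psi^2&0\end{pmatrix}+O(X^{-1/2})\right]Z.
\end{align}
The full coefficient matrix is traceless and bounded uniformly in $X\geq 1$.

\emph{Step 1: the limiting system.} The functions $\nu_E\psi_E^2$, $E\in F$, are nonzero. They are also distinct, since solutions at different energies cannot be proportional on an interval. We can therefore choose a real continuous $1$-periodic $g$, with $\|g\|_\infty\le a/\Lambda$, such that the numbers $\beta_E=\nu_E\av{g\psi_E^2}$ are nonzero and distinct. For $\epsilon\in\{0,1,-1\}$ the potential $V=\epsilon g/X$ satisfies $\abs V\le a/x$ on $[X,\Lambda X]$. The corresponding averaged coefficient in \eqref{Z} is
\begin{align}
B_\epsilon=\left(\begin{pmatrix}0&1\\ \epsilon\beta_E&0\end{pmatrix}\right)_{E\in F}.\nonumber
\end{align}
By Lemma \ref{average}, on any $t$-interval of bounded length $\tau$, the transfer matrices of \eqref{Z} form the tuple $e^{\tau B_\epsilon}+O(X^{-1/2})$.

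We check that Lemma \ref{control} applies to $\{B_1,B_{-1}\}$. Let $B^\pm=(B_1\pm B_{-1})/2$. The commutator $[B^+,B^-]$ has components $\beta_E\diag(1,-1)$, and its adjoint action multiplies the $E$-component of $B^\pm$ by $\pm2\beta_E$. Polynomial interpolation at the distinct points $\beta_E$ isolates each component of $B^\pm$. As $\beta_E\ne0$, these components generate the Lie algebra.

Next, the $E$-component of $U=e^{\tau B_1}e^{\tau B_{-1}}$ has trace
\begin{align}
2\cosh s\cos s=2-s^4/3+O(s^8),\qquad s=\tau\abs{\beta_E}^{1/2}.\nonumber
\end{align}
For small $\tau>0$ all components are elliptic. Some large powers of $U$ then approach the identity, so $U^{-1}\in\overline\Gamma$. For $0\le t\le\tau$ it follows that
\begin{align}
e^{-tB_1}=e^{(\tau-t)B_1}e^{\tau B_{-1}}U^{-1}\in\overline\Gamma,\qquad e^{-tB_{-1}}=U^{-1}e^{\tau B_1}e^{(\tau-t)B_{-1}}\in\overline\Gamma.\nonumber
\end{align}
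Hence there is $T_0$ such that every tuple of matrices in $SL(2,\R)$ of norm at most $4$ is realized in time at most $T_0$, with a bounded number of switches.

Given nonzero vectors $Z_E$ and unit vectors $z_E$, we first send $Z_E$ to $(\abs{Z_E}/4,0)^T$. We then wait using $B_0$, whose flow fixes this vector, and finally rotate it to $\frac14\abs{Z_E}z_E$. The waiting time is chosen to make the total time exactly $2T_0$. For the true system \eqref{Z}, the same choice of potential gives
\begin{align}\label{aim}
Z_E\longmapsto\tfrac14\abs{Z_E}\big(z_E+O(X^{-1/2})\big)\qquad(E\in F),
\end{align}
uniformly in the vectors and in the starting point.

\emph{Step 2: blocks.} Fix $L>2T_0$ so large that $4aT_0(\Lambda-1)/L<\delta$. For large $X$, divide the $t$-interval $[0,(\Lambda-1)\sqrt X]$ into $n$ equal blocks of length between $L$ and $2L$. On each block we keep $V=\tilde V$, except on an initial piece of length $2T_0$.

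The transfer matrix of \eqref{Z} across the unchanged piece has determinant $1$ and norm at most $C(L)$. So there is a unit vector $z_E$ whose length it does not increase. On the initial piece we use \eqref{aim} with these vectors. Across the whole block, $\abs{Z_E}$ is then multiplied by at most $\frac14+C(L)O(X^{-1/2})$, which is less than $\frac12$ for large $X$. Inside the block it grows by at most a constant factor depending on $L$.

We have $R_E(X)=\abs{Z_E(0)}$ and $R_E^2\le\Lambda\abs{Z_E}^2$ on $[X,\Lambda X]$. This gives the bound on the supremum, and also $R_E(\Lambda X)^2\le\Lambda4^{-n}R_E(X)^2$, where $n\to\infty$ as $X\to\infty$. Finally,
\begin{align}
\int_X^{\Lambda X}|V-\tilde V|\le n\cdot2T_0\sqrt X\cdot\frac{2a}X\le\frac{4aT_0(\Lambda-1)}L<\delta.\nonumber
\end{align}
\end{proof}

We now combine the interior energies and the edges.

\begin{proposition}\label{finite}
Let $F\subset\sigma$ be finite, let $a>\cC(F)$, and let $K\subset\sigma^\circ\setminus F$ be compact. There are $\Lambda>1$, $X_0$ and $C$ with the following property. For $X\ge X_0$ and any nonzero real initial data at $X$ for the energies in $F$, there is $V\in C^\infty[X,\infty)$ with $\abs{V(x)}\le a/x$, vanishing near each point $x_n=\Lambda^nX$, $n\ge0$, such that:
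\begin{enumerate}[\rm(i)]
\item for $E\in F$, the solution $u_E$ with the given data satisfies
\begin{align}
x_nR_E(x_n)^2\le2^{-n}XR_E(X)^2,\qquad\int_X^\infty u_E^2\le CXR_E(X)^2;\nonumber
\end{align}
\item for $E\in K$, no nontrivial solution of \eqref{eq} lies in $L^2(X,\infty)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F^\circ=F\cap\sigma^\circ$. Take $T$ and the family of schedules from Proposition \ref{schedule} for $F^\circ$, $a$ and $K$. Put $\Lambda=e^T$, and choose $\varepsilon>0$ with
\begin{align}
(8\Lambda)^{-1/2}+2\varepsilon\le(2\Lambda)^{-1/2},\qquad1+2\varepsilon\le\Lambda^{1/4}.\nonumber
\end{align}
The matrices $N_E$ are uniformly bounded for $E\in F^\circ\cup K$. Lemma \ref{average}, in the variable $\ln x$, therefore gives $\delta>0$ with the following property. If two potentials bounded by $a/x$ differ by at most $\delta$ in $L^1(Y,\Lambda Y)$, for any $Y\ge1$, then their transfer matrices for \eqref{cN} across this interval differ by at most $\varepsilon$ for all these $E$.

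Suppose that $V$ has been defined up to $x_n$. Choose the schedule $\Pi$ which corresponds to the angles $(\alpha_E(x_n))_{E\in F^\circ}$. Define $V$ on $[x_n,x_{n+1}]$ by applying Lemma \ref{edge} to $F\cap\partial\sigma$ and $\tilde V=V_{\Pi,x_n}$, with this $\delta$.

If $X_0$ is large, Lemma \ref{limit} shows that the transfer matrix at each $E\in F^\circ$ is within $2\varepsilon$ of $G_E(\Pi)$. Together with Lemma \ref{edge}, this gives
\begin{align}
R_E(x_{n+1})^2\le\frac{R_E(x_n)^2}{2\Lambda}\qquad(E\in F).\nonumber
\end{align}
On $[x_n,x_{n+1}]$ we have $R_E\le CR_E(x_n)$, by \eqref{prufer} for interior energies and by Lemma \ref{edge} for edges. Now (i) follows from \eqref{uR} by summing a geometric series.

Fix $E\in K$. For all sufficiently large $n$, depending on $E$, the transfer matrix across $[x_n,x_{n+1}]$ is within $2\varepsilon$ of a rotation. It has determinant $1$, so its inverse has norm at most $\Lambda^{1/4}$. Every nontrivial real solution therefore satisfies $R_E(x_n)^2\ge c\Lambda^{-n/2}$ for some $c>0$. Thus $x_nR_E(x_n)^2\to\infty$, and Lemma \ref{decay} gives (ii).
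\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}(ii)}]
Choose increasing sequences of finite, possibly empty, sets $S_j$ and $S_j'$ whose unions are $S$ and $\partial\sigma\setminus S$. Let $\varepsilon_j$ decrease to zero, with $2\varepsilon_j$ smaller than the distance between any two points of $S_{j+1}$. Put
\begin{gather}
F_j=S_j\cup S_j',\qquad a_j=\cC(S_j)+\frac1j,\nonumber\\
K_j=\{E\in\sigma:\ E\le j,\ \dist(E,S_j\cup\partial\sigma)\ge\varepsilon_j\}.\nonumber
\end{gather}
We have $\cC(F_j)=\cC(S_j)<\infty$ by \eqref{single}, and $K_j$ is a compact subset of $\sigma^\circ\setminus F_j$. Let $\Lambda_j$, $X_{0,j}$ and $C_j\ge1$ be the constants of Proposition \ref{finite} for $(F_j,a_j,K_j)$. Choose $Y_j\ge\max\{X_{0,j},j,ja_j\}$ so that $h(x)\ge2a_j$ for $x\ge Y_j$. All of these are fixed before the construction begins.

For $E\in S$, let $u_E$ be the solution with initial data $(\cos\xi_E,\sin\xi_E)$ at zero. For $E\in\partial\sigma\setminus S$, let $u_E^0$ and $u_E^1$ have initial data $(1,0)$ and $(0,1)$. In step $j$ we control $u_E$ for $E\in S_j$, and $u_E^{j\bmod2}$ for $E\in S_j'$.

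Set $X_1=Y_1$ and $V=0$ on $[0,X_1]$. Suppose that $V$ is defined on $[0,X_j]$, where $X_j\ge Y_j$. Extend it provisionally to $[0,\infty)$ by Proposition \ref{finite}, using the data at $X_j$ of the controlled solutions. We keep this extension only up to $X_{j+1}=\Lambda_j^nX_j$. Here $n\ge1$ is taken so large that $X_{j+1}\ge Y_{j+1}$, that the controlled solutions satisfy
\begin{align}\label{small}
C_{j+1}X_{j+1}R_E(X_{j+1})^2\le2^{-j}\qquad(E\in F_j),
\end{align}
and that
\begin{align}\label{large}
\int_0^{X_{j+1}}u^2>j
\end{align}
for every real solution $u$ with $E\in K_j$ and $u(0)^2+u'(0)^2=1$.

Condition \eqref{small} holds for large $n$ by Proposition \ref{finite}(i). For \eqref{large}, note that the integral depends continuously on the energy and the initial data, which range over a compact set. By Proposition \ref{finite}(ii), it increases to infinity with $n$ at every point of this set. So one $n$ works for all of them.

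The resulting $V$ is smooth. On $[X_j,X_{j+1}]$ it satisfies
\begin{align}
\abs{V(x)}\le\frac{a_j}x\le\min\left\{\frac1j,\frac{h(x)}{1+x}\right\}.\nonumber
\end{align}
In particular $V\to0$ and $a(V)\le\limsup a_j\le\cC(S)$. It remains to identify $\cP(V)$.

Let $E\in S$. For all large $j$ we have $E\in S_j$, and Proposition \ref{finite}(i) with \eqref{small} gives $\int_{X_{j+1}}^{X_{j+2}}u_E^2\le2^{-j}$. Thus $u_E\in L^2(0,\infty)$.

Let $E\in\partial\sigma\setminus S$. By \eqref{uR} and \eqref{small}, each of $u_E^0$ and $u_E^1$ tends to zero, together with its derivative, along a sequence going to infinity. Any nontrivial solution $u$ has a nonzero constant Wronskian with one of them, so $(u,u')$ is unbounded. Since $V_0+V$ is uniformly locally integrable, we have the standard estimate $\abs{u(x)}^2+\abs{u'(x)}^2\le C\int_x^{x+1}\abs u^2$. Hence $u\notin L^2(0,\infty)$.

Finally, let $E\in\sigma^\circ\setminus S$. We claim that $E\in K_j$ for infinitely many $j$. Otherwise, for every large $j$ there is $E_j\in S_j$ with $\abs{E-E_j}<\varepsilon_j$. Then $E_j$ and $E_{j+1}$ lie in $S_{j+1}$ at distance less than $2\varepsilon_j$, so they coincide. The sequence $E_j$ is thus eventually constant and converges to $E$, which contradicts $E\notin S$. By the claim and \eqref{large}, $E\notin\cP(V)$.

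We have shown that $\cP(V)=S$. Part (i) now gives $a(V)\ge\cC(S)$, and hence $a(V)=\cC(S)$.
\end{proof}

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{control}}]
Consider all maps $\Theta(t)=e^{t_rA_r}\cdots e^{t_1A_1}$ on $(0,\infty)^r$, with $r\ge1$ and $A_i\in\mathcal A$. Let $d$ be the largest rank of their differentials. Near a point where this rank is attained, the rank is constant. So a bounded neighborhood of the point is mapped onto a $d$-dimensional submanifold $\mathcal M\subset\mathbb G$.

For $A\in\mathcal A$, the vector field $G\mapsto AG$ is tangent to $\mathcal M$. Otherwise $(t,s)\mapsto e^{sA}\Theta(t)$ would have rank $d+1$ at some point with $s=0$, and hence at some point with $s>0$. All brackets of these fields are then tangent to $\mathcal M$. Since $\mathcal A$ generates the Lie algebra, $d=\dim\mathbb G$. Thus $\mathcal M$ is open, and its elements are products with $r$ factors and bounded total time.

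By hypothesis, the semigroup $\overline\Gamma$ contains $e^{tA}$ for all $t\in\R$ and $A\in\mathcal A$. The group generated by these elements contains $\mathcal M$, so it is open, and it equals the connected group $\mathbb G$. Hence $\Gamma$ is dense. For any $G\in\mathbb G$, the open set $G\mathcal M^{-1}$ therefore contains some $U\in\Gamma$, which means that $G\in U\mathcal M$. A compact set is covered by finitely many of the open sets $U\mathcal M$, and the lemma follows.
\end{proof}

\end{document}
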